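\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LEO}{\mathit{LEO}}
\newcommand{\rCLEO}{\widetilde{\mathcal C}_{\LEO}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
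\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Divisible subgroups of Khovanov local equivalence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bar-Natan complex gives a homomorphism from the smooth concordance group to Lewark's local equivalence group $\G$, which is a summand of the even-odd local equivalence group of Dunfield, Lipshitz, and Sch\"utz. Lipshitz found $2$-torsion in these groups, and asked whether they have torsion of any other order and whether they have infinitely divisible elements. We answer both questions: $\G$ has a direct summand isomorphic to $(\QQ/\ZZ)^\infty$, so it contains every countable abelian torsion group, and it also contains $\ZZ[1/n]^\infty$ for every $n$. On the topological side, we prove that every strongly negative amphicheiral knot has trivial image in both groups.
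\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two old problems about the smooth knot concordance group $\mathcal C$ ask whether it has torsion of order other than $2$, and whether it has nonzero infinitely divisible elements (see, e.g.,~\cite{Liv}). The same questions can be asked of any algebraically defined group that approximates $\mathcal C$. For the algebraic concordance group they were settled by Levine~\cite{Lev}: that group is $\ZZ^\infty\oplus(\ZZ/2\ZZ)^\infty\oplus(\ZZ/4\ZZ)^\infty$. Khovanov homology supplies two newer approximations. Lewark~\cite{Lew} defined a group $\G$ of local equivalence classes of complexes over $\ZZ[h]$, which receives a homomorphism from $\mathcal C$ and determines the Rasmussen invariants over all fields. Dunfield, Lipshitz, and Sch\"utz~\cite{DLS} defined a homomorphism $\LEO\co\mathcal C\to\rCLEO$ that also records odd Khovanov homology. Their group $\rCLEO$ contains $\G$ as a direct summand.

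Lipshitz~\cite{Lip} recently constructed $(\ZZ/2\ZZ)^\infty$ subgroups and new $\ZZ^\infty$ summands of these groups. His torsion classes are self-dual complexes, and self-duality can only produce order $2$. He asked whether there is torsion of another order~\cite[Question 4.3]{Lip} and whether there are infinitely divisible elements~\cite[Question 4.4]{Lip}. Both questions have positive answers. (Throughout, $A^\infty$ denotes a countably infinite direct sum of copies of $A$.)

\begin{theorem}\label{thm:QZ}
The group $\G$, and hence also $\rCLEO$, has a direct summand isomorphic to $(\QQ/\ZZ)^\infty$. In particular, every countable abelian torsion group embeds in $\G$, and $\G$ has nonzero elements that are divisible by every positive integer.
\end{theorem}

Divisibility is not confined to the torsion subgroup:

\begin{theorem}\label{thm:Zn}
For every integer $n\geq2$, the group $\G$ has a subgroup isomorphic to $\ZZ[1/n]^\infty$. In particular, the quotient of $\G$ by its torsion subgroup is not free.
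\end{theorem}

So, unlike the algebraic concordance group, $\G$ is not a direct sum of cyclic groups. By Theorem~\ref{thm:QZ}, no collection of homomorphisms to $\ZZ$, to $\mathbb R$, or to finite groups can detect all local equivalence classes.

These two theorems are about complexes, and they do not produce torsion or divisible elements in $\mathcal C$. The known torsion in $\mathcal C$ comes from negative amphicheiral knots. In connection with~\cite[Question 4.1]{Lip}, Lipshitz reports computations for about 40,000 strongly negative amphicheiral knots, all of which had trivial image in $\rCLEO$~\cite[Section 3]{Lip}. We show that this always happens.

\begin{theorem}\label{thm:SNA}
If $K$ is a strongly negative amphicheiral knot, then $\LEO(K)=0\in\rCLEO$. In particular, the image of $K$ in $\G$ is trivial.
\end{theorem}

By a theorem of Kawauchi~\cite{Kaw}, this covers all hyperbolic negative amphicheiral knots.

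Theorems~\ref{thm:QZ} and~\ref{thm:Zn} come from modular representation theory. For an odd prime $p$, we consider a local equivalence group $\HH_p$ of complexes over $\FF_p[z]/(z^p)$, and show that every element of $\HH_p$ is divisible by $p-1$. The underlying fact is that the Jordan block of size $p-1$ is stably an odd line, yet has a one-dimensional $(p-1)$-st exterior power. The same fact is behind invertible objects of finite order in Verlinde categories (see, e.g.,~\cite[Section 3.3]{CEN}).

We then embed $\bigoplus_p\HH_p$ in $\G$, in three steps. First, we encode the operator $z$ in a family of differentials parametrized by the twisted cubic curve; the formulas are borrowed from the pure spinor superfield formalism (see~\cite{EHSW}). Second, we lift this family to $\ZZ$ with a growth condition in the style of Monsky and Washnitzer~\cite{MW}. The lift is a complex of sheaves on a blow-up of $\Spec\ZZ[h]$. Third, we return to $\ZZ[h]$ by a variant of the Bernstein--Gelfand--Gelfand correspondence~\cite{BGG}; for related ideas, see~\cite[Section 8]{BO} and~\cite{BS}. All of this is in Section~\ref{sec:proofs}. Theorem~\ref{thm:SNA} is proved in Section~\ref{sec:knots}, by writing down a cycle, and Section~\ref{sec:questions} lists what remains open.

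\subsection*{AI} This paper was written by an AI model. No step relies on a computer calculation.

\section{Further results and their proofs}\label{sec:proofs}

\subsection{Definitions and conventions}\label{sec:defs}
Give $\ZZ[h]$ the quantum grading in which $h$ has degree $-2$. A \emph{knot-like complex} is a finitely generated cochain complex $D$ of free graded $\ZZ[h]$-modules with $h^{-1}D\simeq\ZZ[h^{\pm1}]$, supported in homological grading $0$ and even quantum gradings. A \emph{local map} is a grading-preserving chain map that becomes a homotopy equivalence when $h$ is inverted. Two knot-like complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes form the abelian group $\G$ under tensor product, with inverses given by duals~\cite{Lew}. The same definitions make sense with $\ZZ$ replaced by a localization.

We will meet two more categories with notions of knot-like object and local map. In each case, a knot-like object $X$ has Euler characteristic $1$, so coevaluation and evaluation make the unit object a retract of $X\otimes X^*$, and the local equivalence classes form a group. We write all these groups additively. A local endomorphism of the unit is invertible, and a one-dimensional retract of $X$ must carry the one-dimensional homology that defines locality. Hence, in each case,
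\begin{equation}\label{eq:retract}
[X]=0\quad\text{if and only if the unit object is a retract of }X.
\end{equation}

Fix an odd prime $p$, and put $k=\FF_p$ and $N=p-1$. We need some standard facts about a finite-dimensional, connected graded Hopf algebra or superalgebra $A\neq k$ over $k$. Modules are graded and finite-dimensional. The algebra $A$ is self-injective, summands and duals of free modules are free, and the tensor product over $k$ of a free module with any module is free. Let $\Sg(A)$ be the quotient of the bounded derived category of $A$-modules by the bounded complexes of free modules.

\begin{theorem}[{\cite[Theorem 2.1]{Ric}, \cite{KV}}]\label{thm:Rickard}
Regarding a module as a complex gives an equivalence from the stable module category of $A$ (modules, modulo maps that factor through free modules) to $\Sg(A)$.
\end{theorem}

The tensor product descends to both categories, and the equivalence respects it. The stable endomorphism ring of $k$ is $k$. So, if $k$ is a retract of a module in $\Sg(A)$, it is a retract in the ordinary sense.

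\subsection{Roots in characteristic \texorpdfstring{$p$}{p}}\label{sec:roots}
Let $B=k[z]/(z^p)$, with $z$ in internal degree $1$. The element $z$ acts on tensor products by $z\otimes1+1\otimes z$. Only the homological degree contributes to signs.

\begin{definition}
A \emph{$B$-complex} is a bounded cochain complex of graded $B$-modules. It is \emph{knot-like} if its homology is $k$, in bidegree $(0,0)$. A \emph{local map} is a $B$-linear, grading-preserving chain map that induces an isomorphism on homology. Let $\HH_p$ be the resulting local equivalence group.
\end{definition}

All knot-like $B$-complexes are isomorphic to $k$ in the derived category, but such an isomorphism need not come from a chain map. Our first lemma says that free modules do not affect the local equivalence class.

\begin{lemma}\label{lem:free}
Let $L$ and $Y$ be knot-like $B$-complexes. Suppose there are chain maps of $B$-complexes $L\twoheadleftarrow Y'\hookrightarrow Y$ such that the kernel of the first and the cokernel of the second are complexes of free modules. Then $[L]=[Y]$.
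\end{lemma}
\begin{proof}
For a $B$-complex $C$, write $C^{\geq0}$ for the subcomplex of terms in homological degrees $\geq 0$, and consider the map
\begin{equation}\label{eq:trunc}
\Hom_{\Sg(B)}(k,C^{\geq0})\to\Hom_{\Sg(B)}(k,C).
\end{equation}
If $C$ is knot-like, then the inclusion $C^{\geq0}\to C$ is identified in the derived category with the projection $Z^0(C)\to H^0(C)=k$ from the module of cycles. By Theorem~\ref{thm:Rickard}, the map~\eqref{eq:trunc} is then nonzero exactly when there is a local map $k\to C$.

A surjection with free kernel, or an injection with free cokernel, induces isomorphisms in $\Sg(B)$ on both $C$ and $C^{\geq0}$. This class of maps is closed under duals and under tensoring with a $B$-complex. Since~\eqref{eq:trunc} is nonzero for $L\otimes L^*$, it is nonzero for $Y\otimes L^*$ and for $L\otimes Y^*$. This gives local maps $L\to Y$ and $Y\to L$.
\end{proof}

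Consider the following complex, which is $2$-periodic on each side of the underlined term. That term is in homological degree $0$.
\begin{equation}\label{eq:infinite}
\cdots\xrightarrow{z^2}B\xrightarrow{z^{p-2}}B\xrightarrow{z^2}\underline{B}\xrightarrow{z^{p-1}}B\xrightarrow{z}B\xrightarrow{z^{p-1}}\cdots
\end{equation}
Its only homology is $zB/z^2B$, in degree $0$. Grade the terms so that this class has internal degree $0$. For an odd integer $b>0$, put $a=(p-2)b$, which is also odd. Let $T_b$ be the complex that agrees with~\eqref{eq:infinite} in degrees strictly between $-b$ and $a$, and has end terms
\[
W=B/(z^{p-2})\ \text{ in degree }-b,\qquad E=z^{p-1}B\ \text{ in degree }a.
\]
Then $T_b$ is knot-like. We regard $W$ and $E$ as complexes concentrated in these degrees.

Write $\Sym^j$ for the symmetric power of a complex, formed with the Koszul sign rule. For $j<p$ it is a natural summand of the $j$-th tensor power, and it commutes with homology. Since $W$ has dimension $N-1$ and lies in odd degree,
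\begin{equation}\label{eq:top}
\Sym^NW=0,\qquad E\otimes\Sym^{N-1}W\cong k.
\end{equation}
The second isomorphism preserves both gradings. Indeed, the homological degree is $a-(p-2)b=0$. The generator of $W$ has internal degree $1+p(b-1)/2$, so $\Sym^{N-1}W$ has internal degree $(p-2)(pb-1)/2=1+p(a-1)/2$, which is minus the internal degree of $E$.

\begin{proposition}\label{prop:roots}
Every element of $\HH_p$ is divisible by $N=p-1$.
\end{proposition}
\begin{proof}
Let $L$ be knot-like and supported in homological degrees $[-c,c]$. Choose an odd $b$ with $Nb>3c+1$; note that $a+b=Nb$. The root will be $T_b$ with its last term $E$ replaced by $L'=L\otimes E$.

Let $T'=T_b/E$. In the derived category, the connecting map of $T_b$ and the isomorphism $E\cong L'$ give a morphism $T'\to L'[1]$. The part of~\eqref{eq:infinite} in degrees $<a$ is a free resolution of $T'$, so this morphism is represented by a chain map defined on that resolution. The resolution surjects onto $T'$ with kernel in degrees $\leq-b$, where $L'[1]$ vanishes. So, the chain map descends to $T'$. Its shifted cone is a degreewise split extension
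\[
0\to L'\to X\to T'\to0.
\]
In the derived category $X\cong T_b$, so $X$ is knot-like. The summand $\Sym^NX$ of $X^{\otimes N}$ carries the homology, so $N[X]=[\Sym^NX]$. We claim that this class is $[L]$.

There is a filtration $\Sym^NX=F^0\supset F^1\supset\cdots$ with
\[
F^j/F^{j+1}\cong\Sym^jL'\otimes\Sym^{N-j}T'.
\]
Suppose $j\geq2$. Since $H(L')$ is a line in odd degree, $\Sym^jL'$ is acyclic. Also, $F^j/F^{j+1}$ is supported in degrees at least
\[
j(a-c)-(N-j)b=(j-1)Nb-jc\geq Nb-2c>c+1.
\]
So, the projection from $\Sym^NX$ to $Y=F^0/F^2$ is a local map, and it is an isomorphism in degrees $\leq c+1$. In particular, any chain map $L\to Y$ lifts to $\Sym^NX$. It therefore suffices to show that $[Y]=[L]$.

As a module, $T'$ is the sum of $W$ and a free module. Hence, for $j\leq N$, the module $\Sym^jT'$ is the sum of $\Sym^jW$ and a free module. By~\eqref{eq:top}, $F^0/F^1=\Sym^NT'$ is a complex of free modules. Moreover, the quotient map $T'\to W$ induces a surjection
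\[
F^1/F^2=L\otimes E\otimes\Sym^{N-1}T'\to L\otimes E\otimes\Sym^{N-1}W\cong L
\]
with free kernel. Now apply Lemma~\ref{lem:free} with $Y'=F^1/F^2$.
\end{proof}

\begin{corollary}\label{cor:orders}
The group $\HH_p$ has an element of order $p-1$ and an element of infinite order.
\end{corollary}
\begin{proof}
Taking $L=k$ and $b=1$ in the preceding proof shows that $N[T_1]=0$. The terms of $T_1$ are free except in degrees $-1$ and $N-1$. So, the terms of $T_1^{\otimes m}$ are free except in degrees congruent to $-m$ modulo $N$. If $N\nmid m$, then the term in degree $0$ is free, and $k$ is not a retract of it. By~\eqref{eq:retract}, $[T_1]$ has order exactly $N$.

Next, let $S$ be the complex $B\xrightarrow{z}zB$ in degrees $0$ and $1$, graded so as to be knot-like. For every $m>0$ the degree $0$ term of $S^{\otimes m}$ is free, so $[S]$ has infinite order.
\end{proof}

\subsection{From \texorpdfstring{$z$}{z} to a family of differentials}\label{sec:cubic}
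The twisted cubic curve is cut out by the quadrics
\[
Q_1=u_1u_3-u_2^2,\qquad Q_2=u_1u_2-u_0u_3,\qquad Q_3=u_0u_2-u_1^2.
\]
We use this curve because its equations have a linear syzygy,
\begin{equation}\label{eq:syzygy}
u_1Q_1+u_2Q_2+u_3Q_3=0.
\end{equation}
Put $q^i_{jl}=\partial^2Q_i/\partial u_j\partial u_l\in k$. Let $\Lambda$ be the $k$-algebra with generators $\theta_0,\dots,\theta_3$, central generators $z_1,z_2,z_3$, and relations
\[
\theta_j\theta_l+\theta_l\theta_j=\sum_iq^i_{jl}z_i,\qquad z_i^p=0.
\]
Give $\theta_j$ bidegree $(1,j)$ and $z_i$ bidegree $(2,5-i)$. The first grading governs signs, and we call the second one the \emph{weight}. Declaring the generators primitive makes $\Lambda$ a Hopf superalgebra of dimension $16p^3$. As the $Q_i$ are linearly independent, the $\theta_j$ generate $\Lambda$. For scalars $f_j$ we have $(\sum f_j\theta_j)^2=\sum Q_i(f)z_i$. So, a $\Lambda$-module $M$ gives two complexes,
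\[
M[\tau]\ \text{ with differential }\ \theta=\sum_j\tau^j\theta_j,\qquad
M[\sigma]\ \text{ with differential }\ \sum_j\sigma^{3-j}\theta_j.
\]
Here $\tau$ has bidegree $(0,-1)$ and $\sigma=\tau^{-1}$ has bidegree $(0,1)$.

\begin{definition}\label{def:Lambda}
A $\Lambda$-module $M$ is \emph{knot-like} if
\begin{enumerate}[label=(\arabic*)]
\item $H(M,\theta_0)=k$, in bidegree $(0,0)$, and
\item $H(M[\sigma])$ is the sum of a copy of $k[\sigma]$ generated in bidegree $(0,0)$ and a module annihilated by $\sigma^3$.
\end{enumerate}
A \emph{local map} is a grading-preserving module map that induces an isomorphism on $\theta_0$-homology. Let $\MM_p$ be the resulting local equivalence group.
\end{definition}

Both conditions are preserved by tensor products and duals, by the K\"unneth and universal coefficient theorems. Since $k[\tau]$ is a graded local ring, the first condition implies that $M[\tau]$ is the sum of $k[\tau]$ and a contractible complex.

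\begin{proposition}\label{prop:HtoM}
There is an injective homomorphism $\HH_p\to\MM_p$.
\end{proposition}
\begin{proof}
We view a complex of $\Lambda$-modules as a trigraded space, with the third grading counting position in the complex, and with a differential of degree $(1,0,1)$ that anticommutes with the $\theta_j$. This is the usual notion after shifting the $r$-th term by $r$ in the first grading. All signs are governed by the first grading.

\emph{Step 1: a functor to complexes of $\Lambda$-modules.}
Let $P$ be the free graded-commutative $k$-algebra on even generators $u_0,\dots,u_3$ and odd generators $\xi_0,\dots,\xi_3$, where $u_j$ has degree $(0,-j,1)$ and $\xi_j$ has degree $(-1,-j,0)$. Write $\partial_j=\partial/\partial\xi_j$. Let $T$ be a $B$-complex with differential $x$. Put its part of homological degree $i$ and internal degree $m$ in tridegree $(i+2m,5m,-m)$. On $\Phi(T)=P\otimes T$ define operators
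\[
z_i=u_iz,\qquad A_j=\frac12\sum_{i,l}q^i_{jl}\,z_i\,\xi_l,\qquad
\theta_j=\partial_j+A_j,\qquad d=\sum_ju_j(\partial_j-A_j)+u_0x.
\]
These have the required degrees. The $\partial_j$ anticommute with each other, the $A_j$ anticommute with each other, and $\partial_jA_l+A_l\partial_j=\frac12\sum_iq^i_{jl}z_i$. It follows that the $\theta_j$ and $z_i$ satisfy the relations of $\Lambda$, that $d$ anticommutes with each $\theta_j$, and that
\[
d^2=-\sum_iQ_i(u)\,u_iz=0,
\]
by~\eqref{eq:syzygy}. So, $\Phi$ is an exact functor from $B$-complexes to bounded below complexes of $\Lambda$-modules.

The complex $\Phi(k)$ is the Koszul complex of $u_0,\dots,u_3$, so the inclusion $k\to\Phi(k)$ is a quasi-isomorphism. Multiplication in $P$ gives a map
\begin{equation}\label{eq:mult}
\Phi(T)\otimes\Phi(T')\to\Phi(T\otimes T').
\end{equation}
It commutes with $d$ and with $\Lambda$, because the $\partial_j$ are derivations of $P$, and $x$ and $z$ act on tensor products by the Leibniz rule. Every $B$-complex has a finite filtration whose quotients are shifts of $k$. By induction on the length of such filtrations, $\Phi(T)$ has finite-dimensional homology and~\eqref{eq:mult} is a quasi-isomorphism.

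By Theorem~\ref{thm:Rickard}, there is a $\Lambda$-module $M(T)$ isomorphic to $\Phi(T)$ in $\Sg(\Lambda)$. Up to stable isomorphism, $M(k)=k$ and $M(T\otimes T')=M(T)\otimes M(T')$. If $k$ is a retract of $T$, then it is a retract of $M(T)$.

\emph{Step 2: the homology of $M(T)$.}
Let $(R,f)$ be one of the pairs
\[
\bigl(k,\,(1,0,0,0)\bigr),\qquad\bigl(k[\sigma],\,(\sigma^3,\sigma^2,\sigma,1)\bigr),
\]
and put $\theta_f=\sum f_j\theta_j$. For a bounded below complex $C$ of $\Lambda$-modules, let $\Gamma(C)=H(C\otimes R,\,d-\theta_f)$. This is a module over $R[z_3]$. It is bigraded, by collapsing a tridegree $(n,w,r)$ to $(n,w)$ in the first case and to $(n,w+3r)$ in the second.

The functor $\Gamma$ turns mapping cones into long exact sequences. It vanishes when $C$ is acyclic: the component of a cycle with largest third grading is a $d$-cycle, so it can be removed by subtracting a boundary, and this process ends because $C$ is bounded below. It also vanishes on free modules, by the Poincar\'e--Birkhoff--Witt theorem, because some $f_j$ is a unit. Hence $\Gamma(M(T))\cong\Gamma(\Phi(T))$.

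On $\Phi(T)\otimes R$ we have
\[
d-\theta_f=\sum_j(u_j-f_j)\partial_j-\sum_j(u_j+f_j)A_j+u_0x.
\]
So, setting $u_j=f_j$ and $\xi_j=0$ defines a chain map to $(T\otimes R,f_0x)$. For $T=k$ this is the augmentation of a Koszul resolution, and by the same induction as before it is always a quasi-isomorphism. We obtain bigraded isomorphisms
\begin{equation}\label{eq:fibers}
H(M(T),\theta_0)\cong H(T),\qquad H(M(T)[\sigma])\cong H(T[\sigma],\sigma^3x),
\end{equation}
and the second one carries $z_3$ to $z$.

\emph{Step 3: conclusion.}
By~\eqref{eq:fibers}, if $T$ is knot-like then so is $M(T)$. The assignment $T\mapsto[M(T)]$ is additive under tensor products, and by~\eqref{eq:retract} it vanishes when $[T]=0$. So, it defines a homomorphism $\HH_p\to\MM_p$.

Suppose $[M(T)]=0$. The retract $k$ of $M(T)$ gives a non-torsion class in $H(T[\sigma],\sigma^3x)$ that has bidegree $(0,0)$ and is annihilated by $z$. Represent it by $\sum\sigma^ic_i$. Each $c_i$ is an $x$-cycle of collapsed bidegree $(0,-i)$. Since the class is not torsion, $c_0$ generates $H(T)$. Since boundaries are divisible by $\sigma^3$, we have $zc_0=0$. The collapsed bigrading of $T$ is $(i,m)\mapsto(i+2m,2m)$, which is injective, so $c_0$ defines a local map $k\to T$. The same argument applies to $T^*$, and so $[T]=0$.
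\end{proof}

\subsection{Lifting to the integers}\label{sec:lift}
We do not try to lift $\Lambda$-modules to characteristic $0$. Instead, we lift the complex $M[\tau]$, allowing terms of high degree in $\tau$ provided that they are highly divisible by $p$. The rate of growth must not depend on $M$, since we need to lift infinitely many roots at once. The next lemma provides this uniformity. In this subsection, $\deg$ means degree as a polynomial in $\tau$, and $M^n$ is the part of $M$ with first grading $n$.

\begin{lemma}\label{lem:degree}
Let $M$ be a knot-like $\Lambda$-module and let $m\geq2$. If $y\in M[\tau]$ is a boundary with $\deg y\leq m$, then $y=\theta y'$ for some $y'$ with $\deg y'\leq m$.
\end{lemma}
\begin{proof}
We may assume $y\in M^{n+1}[\tau]$. Identify sections of $\OO(j)$ on $\PP^1_k$ with polynomials in $\tau$ of degree at most $j$. Then $\theta$ defines a complex of sheaves
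\[
M^{n-1}\otimes\OO(m-3)\to M^n\otimes\OO(m)\to M^{n+1}\otimes\OO(m+3),
\]
whose restrictions to the two standard charts are parts of $M[\tau]$ and $M[\sigma]$. View $y$ as a section of the last sheaf. On the second chart it is $\sigma^3\cdot\sigma^my$, and $\sigma^my$ is a cycle representing a torsion class. By Definition~\ref{def:Lambda}, $y$ is therefore a boundary on both charts.

So, it suffices to show that $H^1(\mathcal Z)=0$, where $\mathcal Z$ is the sheaf of cycles in the middle term. The sheaf $\mathcal B\subset\mathcal Z$ of boundaries is a quotient of $M^{n-1}\otimes\OO(m-3)$, and $m-3\geq-1$, so $H^1(\mathcal B)=0$. If $n\neq0$, then $\mathcal Z/\mathcal B$ is a torsion sheaf. If $n=0$, then its quotient by torsion is $\OO(m)$: the free generators of $H(M[\tau])$ and $H(M[\sigma])$ have the same weight, so they agree up to a scalar on the overlap. In both cases $H^1(\mathcal Z/\mathcal B)=0$.
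\end{proof}

\begin{definition}\label{def:model}
A \emph{model} of a knot-like $\Lambda$-module $M$ is a bigraded free abelian group $\wt M$ with $\wt M/p=M$, together with a differential $\wt\theta$ on $\wt M[\tau]$ of bidegree $(1,0)$ lifting $\theta$, such that
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\wt M[\tau]$ is the sum of $\ZZ[\tau]$ and a contractible complex, and
\item\label{M2} for every $r\geq1$, the reduction of $\wt\theta$ modulo $p^{r+1}$ has degree at most $6r$.
\end{enumerate}
\end{definition}

Since $\deg\theta\leq3$, Condition~\ref{M2} says that for $j\geq4$ the coefficient of $\tau^j$ in $\wt\theta$ is divisible by $p^{\lceil j/6\rceil}$. Tensor products and duals of models are models.

\begin{lemma}\label{lem:models}
Let $M$ be a knot-like $\Lambda$-module.
\begin{enumerate}[label=(\arabic*)]
\item\label{item:exist} $M$ has a model.
\item\label{item:cycle} If there is a local map $k\to M$, then for any model, $H(\wt M[\tau])$ is generated by a cycle of bidegree $(0,0)$ in which the coefficient of $\tau^j$ is divisible by $p^{\lceil j/6\rceil}$ for all $j$.
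\end{enumerate}
\end{lemma}
\begin{proof}
All elements and operators below are taken homogeneous. Their degrees in $\tau$ are then bounded in terms of the weights of $M$, so the two inductions below stop after finitely many steps. For the same reason, an operator of bidegree $(0,0)$ that is the identity modulo $\tau$ is unipotent, hence invertible.

\ref{item:exist} The complexes $(M[\tau],\theta)$ and $(M[\tau],\theta_0)$ are isomorphic, since each is the sum of $k[\tau]$ and a contractible complex. So, $\theta=g\theta_0g^{-1}$ for some $g$. The constant term $g(0)$ commutes with $\theta_0$, so we may assume $g(0)=1$. Lift $(M,\theta_0)$ to the sum of $\ZZ$ and a contractible complex, and lift $g$ to an operator with constant term $1$. This gives a lift $\wt\theta$ satisfying~\ref{M1}.

Now let $r\geq1$, and suppose the condition in~\ref{M2} holds for all smaller values of $r$. Write
\[
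\wt\theta=\theta'+p^r\eta,\qquad\theta'=\sum_{i<r}p^i\theta^{(i)},\qquad\deg\theta^{(0)}\leq3,\quad\deg\theta^{(i)}\leq6i\ \text{ for }i\geq1.
\]
Modulo $p^{r+1}$, the operator $(\theta')^2$ has degree at most $6r$. Since $\wt\theta^2=0$, the graded commutator $[\theta,\ol\eta]$ has degree at most $6r$, where the bar denotes reduction modulo $p$. Apply Lemma~\ref{lem:degree} to $\End(M)=M\otimes M^*$. Since $\End(M)[\tau]$ has no homology in first grading $1$, we get
\[
\ol\eta=\eta'+[\theta,\gamma],\qquad\deg\eta'\leq6r.
\]
Absorbing $[\theta,\gamma(0)]$ into $\eta'$, we may assume $\gamma(0)=0$. Choose a lift $\wt\gamma$ with $\wt\gamma(0)=0$, and replace $\wt\theta$ by $(1+p^r\wt\gamma)\wt\theta(1+p^r\wt\gamma)^{-1}$. This preserves~\ref{M1} and the reduction modulo $p^r$, and replaces $\ol\eta$ by $\eta'$. So, the condition now holds for $r$.

\ref{item:cycle} The local map gives a cycle $c\in M\subset M[\tau]$ that generates the homology. By~\ref{M1}, after rescaling $c$ we can lift it to a cycle $\wt c$ that generates $H(\wt M[\tau])$. Suppose inductively that
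\[
\wt c=c'+p^r\eta,\qquad c'=\sum_{i<r}p^ic^{(i)},\qquad\deg c^{(i)}\leq6i.
\]
Modulo $p^{r+1}$, the element $\wt\theta c'$ has degree at most $6r$, and hence so does $\theta\ol\eta$. By Lemma~\ref{lem:degree}, $\ol\eta$ differs from an element of degree at most $6r$ by a cycle. That cycle is a scalar multiple of $c$ plus a boundary. So, $\ol\eta=\eta'+\theta\gamma$ with $\deg\eta'\leq6r$. Subtracting $p^r\wt\theta\wt\gamma$ from $\wt c$, for a lift $\wt\gamma$ of $\gamma$, completes the inductive step.
\end{proof}

\subsection{Blowing down}\label{sec:blowdown}
Let $R=\ZZ[h]$ and $J=(p,h^{10})$, and let $Y$ be the blow-up of $\Spec R$ along $J$. Write $\OO(n)$ for the invertible fractional ideal $J^n\OO_Y$. Sheaves on $Y$ will carry a quantum grading; that is, they are equivariant for the action of the multiplicative group. Let $\mathcal D(Y)$ be the bounded derived category of such coherent sheaves.

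Since $p,h^{10}$ is a regular sequence, $Y$ is a divisor of degree $1$ in $\PP^1_R$. The exact sequences $0\to\OO_{\PP^1}(n-1)\to\OO_{\PP^1}(n)\to\OO(n)\to0$ give
\begin{equation}\label{eq:cohom}
H^0(Y,\OO)=R,\qquad H^1(Y,\OO(-1))=0,\qquad H^i(Y,\OO(n))=0\ \text{ for }i\geq2.
\end{equation}

Let $\mathcal E$ be the category of finitely generated complexes of free graded $R$-modules, with even quantum gradings, whose differential vanishes modulo $J$. For $D\in\mathcal E$, let $\Theta D$ be the complex on $Y$ with terms $D^n\otimes\OO(n)$ and with the same differential. The functor $\Theta$ commutes with tensor products and duals.

\begin{lemma}\label{lem:blowdown}
The functor $\Theta\co\mathcal E\to\mathcal D(Y)$ is full. Every bounded complex whose terms are finite sums of evenly shifted sheaves $\OO(n)$ is isomorphic in $\mathcal D(Y)$ to $\Theta D$ for some $D\in\mathcal E$.
\end{lemma}
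\begin{proof}
For fullness, duality reduces us to morphisms $\OO\to\Theta D$. These are hypercohomology classes of $\Theta D$ in bidegree $(0,0)$. The hypercohomology spectral sequence has $E_1^{n,i}=D^n\otimes H^i(Y,\OO(n))$. By~\eqref{eq:cohom}, its only nonzero term of total degree $0$ is $E_1^{0,0}=D^0$. So, every class comes from a cycle in $D^0$.

Let $K=(R\to R^2\to R)$ be the Koszul complex of $p,h^{10}$, in homological degrees $-2,-1,0$. Then $K\in\mathcal E$, and $\Theta K$ is exact because $p$ and $h^{10}$ generate $\OO(1)$. A chain map $f\co D\to D'$ in $\mathcal E$ and the inclusion $R\to K$ give a degreewise split injection $D\to D'\oplus(D\otimes K)$. Its cokernel $D''$ lies in $\mathcal E$. Since $\Theta(D\otimes K)$ is exact, $\Theta D''$ is a cone of $\Theta f$. By fullness, the essential image of $\Theta$ is therefore closed under cones. Taking $D'=0$, and using duality, it is closed under shifts in both directions. It contains each $\OO(n)[-n]$, with any even quantum shift, and the second statement follows.
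\end{proof}

Let $(\wt M,\wt\theta)$ be a model, and write $\wt M^{n,w}$ for its part of bidegree $(n,w)$. Define a complex $\XX(\wt M)$ on $Y$ by
\[
\XX(\wt M)^n=\bigoplus_w\wt M^{n,w}\otimes\OO(w),\qquad\partial=h^3\,\wt\theta\big|_{\tau=h^9},
\]
with $\wt M^{n,w}$ in quantum grading $6n+18w$. The coefficient of $\tau^j$ in $\wt\theta$ raises the weight by $j$. So, for $\partial$ to be defined, the corresponding entries must lie in $J^j$. For $j\leq3$ this holds because $3+9j\geq10j$. For $j\geq1$ and $r=\lceil j/6\rceil$ we have
\begin{equation}\label{eq:small}
p^rh^{9j}=p^r\,(h^{10})^{j-r}\,h^{10r-j}\in h^4J^j,
\end{equation}
which, with~\ref{M2}, covers the cases $j\geq4$. The construction $\XX$ commutes with tensor products and duals. By Lemma~\ref{lem:blowdown}, we can choose $D(M)\in\mathcal E$ with $\Theta D(M)\cong\XX(\wt M)$.

\begin{proposition}\label{prop:MtoG}
The assignment $M\mapsto D(M)$ defines a homomorphism $\MM_p\to\G$. Its composition with base change to $\ZZ[1/p][h]$ is zero, and its composition with base change to $\ZZ_{(p)}[h]$ is injective.
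\end{proposition}
\begin{proof}
Over either of the affine open sets where $h$ or $p$ is invertible, the map $Y\to\Spec R$ is an isomorphism and $\OO(n)=\OO$. There, $D(M)$ is homotopy equivalent to $\wt M[h]$ with differential $h^3\wt\theta|_{\tau=h^9}$. By~\ref{M1}, the latter is the sum of a copy of the ground ring in bidegree $(0,0)$ and some cones of $h^3$. So, $D(M)$ is knot-like, and it is locally trivial over $\ZZ[1/p][h]$.

Suppose $[M]=0$. Apply Lemma~\ref{lem:models}\ref{item:cycle} to $\wt M$ and to its dual. The two resulting cycles generate the homology, so they pair to $\pm1$. By~\eqref{eq:small}, setting $\tau=h^9$ turns them into chain maps $\OO\to\XX(\wt M)\to\OO$ with composite $\pm1$. By fullness, these come from chain maps $R\to D(M)\to R$, whose composite is also $\pm1$. Thus $[D(M)]=0$, for any choice of the model and of $D(M)$.

If $[M_1]+[M_2]=[M_3]$, we may apply this to $M_1\otimes M_2\otimes M_3^*$, with the tensor product model and the complex $D(M_1)\otimes D(M_2)\otimes D(M_3)^*$. We get $[D(M_1)]+[D(M_2)]=[D(M_3)]$. The case $M_2=k$, $D(M_2)=R$ shows that $[D(M)]$ depends only on $[M]$. So, we have a homomorphism.

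Finally, suppose $\ZZ_{(p)}[h]$ is a retract of $D(M)\otimes\ZZ_{(p)}$. Apply $\Theta$ and restrict to the affine chart of $Y$ on which $p$ generates $\OO(1)$. This chart is $\Spec\ZZ[h,t]/(pt-h^{10})$, and on it $\Theta D(M)$ is homotopy equivalent to $\XX(\wt M)$. Trivialize $\OO(w)$ by $p^w$, and reduce modulo $(p,h^4)$. By~\eqref{eq:small}, $\XX(\wt M)$ becomes
\[
M\otimes k[h,t]/(h^4),\qquad\partial=h^3\theta_0+th^2\theta_1+t^2h\theta_2+t^3\theta_3.
\]
So, this complex and its dual have cycles that pair to $1$. Let $c\in M$ and $c'\in M^*$ be their constant terms. The terms of total degree $3$ in $h$ and $t$ in the cycle conditions say that each $\theta_j$ annihilates $c$ and $c'$. The $\theta_j$ generate $\Lambda$. So, taking homogeneous components of $c$ and $c'$, we find a one-dimensional graded summand of $M$. It contributes to $H(M,\theta_0)$, so it lies in bidegree $(0,0)$. Hence $[M]=0$.
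\end{proof}

\begin{corollary}\label{cor:embed}
The direct sum of the groups $\HH_p$, over all odd primes $p$, embeds in $\G$.
\end{corollary}
\begin{proof}
Take the sum of the composites $\HH_p\to\MM_p\to\G$ from Propositions~\ref{prop:HtoM} and~\ref{prop:MtoG}. Base change to $\ZZ_{(p)}[h]$ is injective on the summand $\HH_p$. It kills each other summand $\HH_\ell$, since $\ZZ[1/\ell]\subset\ZZ_{(p)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:QZ} and~\ref{thm:Zn}]
Fix $n\geq2$. By Dirichlet's theorem, there are infinitely many odd primes $p\equiv1\pmod n$. For each of them, Proposition~\ref{prop:roots} shows that every element of $\HH_p$ is divisible by $n$. Repeatedly dividing the element of infinite order from Corollary~\ref{cor:orders} by $n$ gives a copy of $\ZZ[1/n]$ in $\HH_p$. With Corollary~\ref{cor:embed}, this proves Theorem~\ref{thm:Zn}.

Now let $n=\ell$ be prime. By Corollary~\ref{cor:orders}, each of these groups $\HH_p$ also has an element of order $\ell$. Repeatedly dividing it by $\ell$ gives a copy of $\ZZ[1/\ell]/\ZZ$. So, $\G$ contains $(\ZZ[1/\ell]/\ZZ)^\infty$ for each prime $\ell$. These subgroups are primary for distinct primes, so their sum is direct, and it is isomorphic to $(\QQ/\ZZ)^\infty$. A divisible subgroup of an abelian group is a direct summand. Lastly, the divisible hull of a countable torsion group is a countable sum of groups $\ZZ[1/\ell]/\ZZ$, and so it embeds in $(\QQ/\ZZ)^\infty$.
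\end{proof}

\begin{remark}
There is a knot Floer version in odd characteristic. Send a knot-like $\Lambda$-module $M$ to $M[U,V]$ with differential $\sum_jU^jV^{3-j}\theta_j$, placing $M^{n,w}$ in bigrading $(2w-n,5n-2w)$. This embeds $\MM_p$ in the local equivalence group of bigraded complexes over $\FF_p[U,V]$ that become free of rank one when $UV$ is inverted, with no symmetry condition imposed. Injectivity follows by looking at cubic terms, as in Proposition~\ref{prop:MtoG}. So, that group contains $\ZZ[1/\ell]$ and $\ZZ[1/\ell]/\ZZ$ for each prime $\ell$ dividing $p-1$.
\end{remark}

\section{Amphicheiral knots}\label{sec:knots}
We now turn from complexes to knots. The class $\LEO(K)$ is represented by the reduced odd Khovanov complex $C$~\cite{ORS}, the reduced Bar-Natan complex $D$, and the identification $C/(2)=D/(2,h)$. A cycle in $C$ and a cycle in $D$ give a local map from the trivial class if they have bigrading $(0,0)$, have the same reduction, and the second one generates $H(h^{-1}D)$. In that case $\LEO(K)\geq0$ in the partial order on $\rCLEO$ (see~\cite[Section 2.1]{Lip}). If $K$ is negative amphicheiral, then $\LEO(K)=-\LEO(K)$. So, to prove Theorem~\ref{thm:SNA}, it suffices to find such a pair of cycles.

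A strongly negative amphicheiral knot has a diagram in $S^2$ whose underlying curve is invariant under a rotation $\rho$ of order $2$~\cite[Section 2]{BC}. The rotation exchanges over- and understrands and reverses the orientation of the knot. Its two fixed points lie on the diagram, away from the crossings. Take one of them as the basepoint, and order the crossings as $c_1,\rho c_1,\dots,c_n,\rho c_n$.

The rotation takes the $0$-smoothing at $c_i$ to the $1$-smoothing at $\rho c_i$. So, the $\rho$-invariant resolutions are those with $01$ or $10$ at each pair; call them \emph{symmetric}. There are $n$ crossings of each sign, so these resolutions lie in homological grading $0$. In a symmetric resolution, the circle through the basepoint is invariant, and $\rho$ exchanges the two disks that it bounds. All other circles therefore come in pairs $\{A,\rho A\}$, with one on each side.

We use the Frobenius algebra $\ZZ[h][X]/(X^2-hX)$, with $\Delta(1)=X\otimes1+1\otimes X-h\,1\otimes1$, and write $X_A$ for $X$ on the circle $A$. The reduced complex is the quotient by $X$ on the basepoint circle. Define
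\begin{equation}\label{eq:zeta}
\zeta=\sum_{s\text{ symmetric}}\zeta_s,\qquad\zeta_s=\prod_{\{A,\rho A\}\text{ in }s}(X_A+X_{\rho A}-h).
\end{equation}
In other words, $\zeta_s$ assigns $1$ to the invariant circle and $\Delta(1)$ to each pair. The image of $\zeta$ in $D$ has bigrading $(0,0)$.

\begin{lemma}\label{lem:even}
The element $\zeta$ is a cycle, and its image in $D$ generates $H(h^{-1}D)$.
\end{lemma}
\begin{proof}
The differential of $\zeta$ is supported on resolutions $s_{11}$ that have $11$ at one pair of crossings and are symmetric elsewhere. Each receives two contributions, from the symmetric resolutions $s_{01}$ and $s_{10}$. With the standard sign assignment, the two edges have opposite signs. We check that the two saddle maps give the same element, ignoring the circles that they do not touch.
\begin{enumerate}[label=(\alph*)]
\item\label{case:a} Suppose the saddle $s_{01}\to s_{11}$ avoids the invariant circle. Exchanging $s_{01}$ and $s_{10}$ if necessary, it merges two circles $A$ and $A'$ on the same side, and the other saddle splits a circle into $\rho A$ and $\rho A'$. By the Frobenius relation, both images are $(\Delta\otimes1)\Delta(1)$.
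\item\label{case:b} Suppose one of the saddles merges the invariant circle with a circle $A$. Then the other one splits $\rho A$ off its invariant circle. Both images are $\Delta(1)$.
\item Suppose the saddle $s_{01}\to s_{11}$ splits the invariant circle in two. Passing from $s_{11}$ to $s_{10}$ either merges these two circles or splits one of them. In the first case, both images are $\Delta(1)$. In the second, the three resulting circles of $s_{10}$ are its invariant circle and a pair. The members of a pair lie on opposite sides, so a saddle cannot join them, and we are in Case~\ref{case:b}.
\end{enumerate}
So, $\zeta$ is a cycle.

The oriented resolution is symmetric. Color its complementary regions in checkerboard fashion, with black to the left of the invariant circle. Define $\epsilon\co D\to\ZZ[h]$ to be zero on all other resolutions, and on the oriented one to substitute $X_A=0$ if $A$ has black on its left and $X_A=h$ otherwise. Two circles that meet at a crossing are distinct and get different values. So, each edge into the oriented resolution is a split whose image is annihilated by $\epsilon$, and $\epsilon$ is a chain map. The rotation preserves the orientation of $S^2$, exchanges the colors, and reverses the orientations of the circles. Hence $A$ and $\rho A$ get the same value, and each factor in~\eqref{eq:zeta} is sent to $\pm h$. Thus $\epsilon(\zeta)$ is a unit in $\ZZ[h^{\pm1}]$. Since $H(h^{-1}D)$ is free of rank one, $\zeta$ generates it.
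\end{proof}

Let $\ol\zeta$ be the image of $\zeta$ in $\ol C=C/(2)=D/(2,h)$. To lift $\ol\zeta$ to the odd complex, we observe that it is a Wu class, and imitate the proof that closed oriented $4$-manifolds are spin$^c$~\cite{HH}.

At each resolution, $\ol C$ has a basis of squarefree monomials in the circles other than the basepoint circle. Pairing each monomial with its complementary monomial identifies $\ol C^*$ with the complex of the diagram with all crossings changed. We use the duality theorem of Lubawski and Putyra~\cite{LP}, in the form that this identification lifts to an isomorphism of odd Khovanov complexes over $\ZZ$. (The choice between the two sign conventions of~\cite{ORS} does not matter here. They are related by the isomorphism that fixes differences of circles bounding a common black region and negates differences of circles bounding a common white region, and this is the identity modulo $2$.)

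\begin{lemma}\label{lem:odd}
There is a cycle in $C$, of bigrading $(0,0)$, whose reduction is $\ol\zeta$.
\end{lemma}
\begin{proof}
Combining the duality isomorphism with $\rho$ gives a perfect pairing $\langle\cdot,\cdot\rangle\co C\otimes C\to\ZZ$ that is a grading-preserving chain map. Modulo $2$, a monomial $\mu$ pairs nontrivially only with $\mu^\dagger$, the complement of $\rho\mu$. The map $\dagger$ is an involution. Its fixed points are the monomials at symmetric resolutions that contain exactly one circle from each pair. By~\eqref{eq:zeta}, their sum is $\ol\zeta$. Hence
\[
\langle\ol\zeta,y\rangle=\langle y,y\rangle\qquad\text{for all }y\in\ol C.
\]
Let $Z\subset C^{0,0}$ be the group of cycles that represent torsion classes. This is the saturation of the group of boundaries, so it is a direct summand. For $y\in Z$ we have $\langle y,y\rangle=0\in\ZZ$. So, the functional $\langle\ol\zeta,\cdot\rangle\co C^{0,0}\to\FF_2$ vanishes on $Z$, and it lifts to a functional $C^{0,0}\to\ZZ$ that vanishes on $Z$. This lift is a cycle in $C^*$. The corresponding cycle in $C$ reduces to $\ol\zeta$.
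\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SNA}]
Lemmas~\ref{lem:even} and~\ref{lem:odd} provide the required pair of cycles.
\end{proof}

\section{Questions}\label{sec:questions}
We have not determined the isomorphism type of $\G$. The elements of infinite order that we construct at a prime $p$ are only shown to be divisible by powers of $p-1$.

\begin{question}
Does $\G$ contain $\QQ$? Does it contain every countable abelian group?
\end{question}

Our construction gives nothing at the prime $2$. That is the relevant prime for odd Khovanov homology, and for knot Floer homology with its usual coefficients.

\begin{question}
Is there odd torsion, or a nonzero infinitely divisible element, in the kernel of $\rCLEO\to\G$? What about the local equivalence group over $\FF_2[U,V]$?
\end{question}

The complexes produced in Section~\ref{sec:proofs} pass through two resolutions, and we have made no attempt to keep them small.

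\begin{question}
What is the smallest rank of a knot-like complex over $\ZZ[h]$ whose class has order $3$?
\end{question}

Finally, the cycle~\eqref{eq:zeta} needs a symmetric diagram.

\begin{question}
Does Theorem~\ref{thm:SNA} hold for all negative amphicheiral knots?
\end{question}

\end{document}
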